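# A direct proof of Julg's theorem for the equivariant Cuntz semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Santiago proved that the equivariant Cuntz semigroup of a compact group action is naturally isomorphic to the Cuntz semigroup of the crossed product, as a semimodule over the representation semiring. We give a short proof from the definitions, valid for every compact group and every C\*-algebra. The isomorphism is multiplication by an averaging projection. It is an order embedding because it identifies fixed point algebras with corners, and it is surjective by a bump function argument. The semimodule structure can be read off from its formula.

## 1. The theorem

Throughout, $G$ is a compact Hausdorff group with Haar probability measure, $\alpha$ is a continuous action of $G$ on a C\*-algebra $A$, and $B=A\rtimes_\alpha G$ is the full crossed product. We do not assume that $G$ is second countable, or that $A$ is separable or unital.

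Representations $(\mu,H_\mu)$ are unitary and strongly continuous, and are separable unless we say otherwise. Inner products are linear in the second variable. Put
$$\mathcal K_\mu=\mathcal K(H_\mu),\qquad D_\mu=(\mathcal K_\mu\otimes A)^G,$$
where $G$ acts by $\operatorname{Ad}\mu\otimes\alpha$. We abbreviate the multiplier $\mu_g\otimes1$ to $\mu_g$.

### Definitions

We recall the definitions of [GS], whose results we cite by their arXiv numbers.

For positive $a\in D_\mu$ and $b\in D_\nu$, write $a\precsim_G b$ if $d_nbd_n^*\to a$ for some invariant elements $d_n\in\mathcal K(H_\nu,H_\mu)\otimes A$. Equivalently, $a\oplus0$ is Cuntz subequivalent to $0\oplus b$ in $D_{\mu\oplus\nu}$. (For the converse implication, take the upper right entries of the implementing elements.) The resulting equivalence classes $[a]_G$ form an ordered monoid $\mathrm{Cu}^G(A)$ under direct sum.

The classes of representations form a semiring $\mathrm{Cu}(G)$ under $\oplus$ and $\otimes$, ordered by containment. It acts on $\mathrm{Cu}^G(A)$ by
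$$[\nu]\cdot[a]_G=[s_\nu\otimes a]_G, \tag{1}$$
where $s_\nu\in\mathcal K_\nu$ is invariant and strictly positive. Such an element is obtained by averaging any strictly positive element.

The action on $\mathrm{Cu}(B)$ is defined as follows [GS, Definition 5.10]. Let $\nu^+$ be the sum of $\nu$ and the trivial representation on $\mathbb C$, and let $p,q$ be the projections onto these two summands. For finite-dimensional $\nu$, the maps $\iota_p(a)=p\otimes a$ and $\iota_q(a)=q\otimes a$ induce maps $\hat\iota_p,\hat\iota_q\colon B\to(\mathcal K_{\nu^+}\otimes A)\rtimes G$. One sets
$$[\nu]\cdot y=\mathrm{Cu}(\hat\iota_q)^{-1}\,\mathrm{Cu}(\hat\iota_p)(y). \tag{2}$$
For $\nu=\bigoplus_n\nu_n$ with each $\nu_n$ finite-dimensional, one sets
$$[\nu]\cdot y=\sup_N\,[\nu_1\oplus\dots\oplus\nu_N]\cdot y. \tag{3}$$

Let $\mathbf{Cu}$ be the category of Coward, Elliott and Ivanescu [CEI], and let $\ll$ denote compact containment. An object of $\mathbf{Cu}^G$ is a $\mathrm{Cu}(G)$-semimodule in $\mathbf{Cu}$ whose multiplication preserves $\le$, $\ll$ and suprema of increasing sequences, jointly in both variables. The morphisms are the $\mathrm{Cu}(G)$-linear $\mathbf{Cu}$-morphisms.

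### Statement

As recalled in Section 2, continuous functions $G\to\mathcal K_\mu\otimes A$ are elements of $\mathcal K_\mu\otimes B$. For $a\in D_\mu$, define such a function by
$$j_\mu(a)(g)=a\mu_g .$$

**Theorem.**

**(a)** The formula $J[a]_G=[j_\mu(a)]$ defines an isomorphism
$$J\colon \mathrm{Cu}^G(A)\longrightarrow \mathrm{Cu}(A\rtimes_\alpha G)$$
in $\mathbf{Cu}$, natural for all equivariant \*-homomorphisms.

**(b)** Formulas (1)–(3) are well defined and make both sides objects of $\mathbf{Cu}^G$. The map $J$ is an isomorphism in $\mathbf{Cu}^G$.

**(c)** A finite-dimensional representation $\nu$ acts on $\mathrm{Cu}(B)$ through the \*-homomorphism
$$\delta_\nu\colon B\to\mathcal K_\nu\otimes B,\qquad \delta_\nu(f)(g)=\nu_g\otimes f(g).$$
In particular, if $G$ is abelian, a character $\chi$ acts by $\mathrm{Cu}(\hat\alpha_\chi)$, where $\hat\alpha_\chi(f)(g)=\chi(g)f(g)$ is the dual action.

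This contains Theorem 5.3, Theorem 5.14 and Proposition 5.16 of [GS].

### Previous work

The K-theoretic theorem $K^G_*(A)\cong K_*(A\rtimes G)$ is due to Green and Julg [J]. See [P, Theorem 2.6.1], and [E] for a short KK-theoretic proof.

The Cuntz semigroup version is due to Gardella and Santiago [GS]. For (a), they pass to Kasparov's universal equivariant Hilbert module and apply the Peter–Weyl theorem. They then use Landstad duality to identify $(\mathcal K(L^2G)\otimes A)^G$ with $B$. For (b), they use:

- a description of $\mathrm{Cu}^G$ by Hilbert modules, which relies on Kasparov's stabilization theorem;
- continuity of $\mathrm{Cu}^G$ under inductive limits;
- invariance under certain cocycle perturbations;
- a Hilbert module computation for unital $A$;
- exactness of $\mathrm{Cu}$, to remove the unit.

Several of these steps assume that $G$ is second countable.

Tornetta [Tor] later proved a Green–Julg theorem for a bivariant theory built from equivariant order zero maps and $\mathcal K(L^2G)$, for separable algebras and second countable groups. A general correspondence between equivariant Hilbert modules and Hilbert modules over crossed products is due to Meyer [M].

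The shortest route to (a) that I know from the literature quotes two results: the isomorphism $B\cong(\mathcal K(L^2G)\otimes A)^G$, and the embedding of every representation in a multiple of $L^2G$. It still needs a reduction to separable subrepresentations, and it leaves (b) to be proved.

### What is new

The contribution is the proof, which uses none of the tools just listed and no result of [GS]. In particular, it does not use the isomorphism $B\cong(\mathcal K(L^2G)\otimes A)^G$, or the equality of the full and reduced crossed products. Part (a) follows from two short lemmas, both proved in full. Parts (b) and (c) rest on the identity $(1\otimes a)(\nu_g\otimes\mu_g)=\nu_g\otimes a\mu_g$. The only representation theory needed is decomposition into irreducibles, and this is not used in (a).

Several ingredients are classical. The formula for $J$ is that of Julg's map on projections. Lemma 1 is a matrix form of Rosenberg's observation [R] that $A^G$ is a corner of $A\rtimes G$. The weighted sum in Lemma 2 is a device familiar from the theory of full corners. The K-theoretic counterpart of (c) is known; see for instance [Tom, Section 4].

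## 2. Standard facts

**Cuntz comparison.** For positive elements of a C\*-algebra $C$, we write $x\precsim y$ if $d_nyd_n^*\to x$ for some $d_n\in C$, and $x\sim y$ if $x\precsim y\precsim x$. We use the following elementary facts.

**(C1)** We have $z^*z\sim zz^*$. If $0\le x\le ty$ for some $t>0$, then $x\precsim y$. If $x_n\precsim y$ and $x_n\to x$, then $x\precsim y$.

**(C2)** If $P\in M(C)$ is a projection, then comparison in $PCP$ agrees with comparison in $C$. Indeed, one can replace $d_n$ by $Pd_nP$.

**(C3)** For separable $H$, a positive $x\in\mathcal K(H)\otimes B$ has a class $[x]\in\mathrm{Cu}(B)$, defined by any isometry $H\to\ell^2$. We have $[x\oplus y]=[x]+[y]$, and $[x]\le[y]$ if and only if $x\oplus0\precsim0\oplus y$. For $H\neq0$ this identifies $\mathrm{Cu}(\mathcal K(H)\otimes B)$ with $\mathrm{Cu}(B)$. If $x_n\ge0$ and $\|x_n\|\to0$, then (C1) gives
$$\Big[\bigoplus_nx_n\Big]=\sup_N\sum_{n\le N}[x_n].$$

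We also use that the ordinary Cuntz semigroup is a functor into $\mathbf{Cu}$ [CEI]. In particular, increasing sequences in $\mathrm{Cu}(B)$ have suprema, and maps induced by \*-homomorphisms preserve these suprema and $\ll$.

**Crossed products** (see [W, Chapter 2]). The convolution algebra $C(G,A)$ is a dense \*-subalgebra of $B$. The multiplier algebra $M(B)$ contains $A$ and a strictly continuous unitary representation $u$ of $G$ such that
$$u_gau_g^*=\alpha_g(a),\qquad f=\int f(g)u_g\,dg\quad\text{for } f\in C(G,A).$$
Integrals of multipliers are taken in the strict topology. Covariant pairs integrate to \*-homomorphisms on $B$. An equivariant \*-homomorphism $\varphi$ induces the map $\hat\varphi(f)=\varphi\circ f$ of crossed products.

We regard $C(G,\mathcal K(H)\otimes A)$ as a dense subspace of $\mathcal K(H)\otimes B$ through
$$f\longmapsto\int f(g)(1\otimes u_g)\,dg .$$
To justify this, note that the map is contractive for the supremum norm. On each matrix entry it is the inclusion $C(G,A)\subseteq B$, so it is injective. Finite matrices are dense on both sides, so its range is a dense subspace of $\mathcal K(H)\otimes B$.

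## 3. The isomorphism

For a representation $\mu$, define multipliers of $\mathcal K_\mu\otimes B$ by
$$U_g=\mu_g\otimes u_g,\qquad P_\mu=\int U_g\,dg .$$
By invariance of Haar measure, $P_\mu$ is a projection and $U_gP_\mu=P_\mu$. On $\mathcal K_\mu\otimes A$, conjugation by $U_g$ is the action $\gamma_g=\operatorname{Ad}\mu_g\otimes\alpha_g$. By the definition of $j_\mu$,
$$j_\mu(a)=aP_\mu .$$

**Lemma 1.** *The map $j_\mu$ is a \*-isomorphism of $D_\mu$ onto the corner $P_\mu(\mathcal K_\mu\otimes B)P_\mu$.*

*Proof.* Write $P=P_\mu$. Elements of $D_\mu$ commute with every $U_g$, and hence with $P$. So $j_\mu$ is a \*-homomorphism into the corner. It is injective because the continuous function $j_\mu(a)$ has value $a$ at the identity.

Let $f\in C(G,\mathcal K_\mu\otimes A)$. Since $(1\otimes u_g)P=\mu_g^*P$, we have $fP=bP$, where $b=\int f(g)\mu_g^*\,dg\in\mathcal K_\mu\otimes A$. Therefore
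$$PfP=\int U_g\,bP\,dg=\Big(\int\gamma_g(b)\,dg\Big)P\in j_\mu(D_\mu).$$
The range of $j_\mu$ is thus dense in the corner, and the range of a \*-homomorphism is closed. ∎

**Lemma 2.** *Every element of $\mathrm{Cu}(B)$ is represented in one of the corners $P_\mu(\mathcal K_\mu\otimes B)P_\mu$.*

*Proof.* Let $x\in\mathcal K(\ell^2)\otimes B$ be positive. The function $F(g)=x^{1/2}(1\otimes u_g)x^{1/2}$ is norm continuous, and $F(1)=x$. For a nonzero vector $\xi$ in a possibly nonseparable representation $\mu$, put
$$x_\xi=\int\langle\xi,\mu_g\xi\rangle\,F(g)\,dg .$$

*Step 1: we have $0\le x_\xi\le\|\xi\|^2x$, and $[x_\xi]$ is represented in one of the corners.*

We may assume $\|\xi\|=1$. We may also assume that $\mu$ is separable, because the orbit of $\xi$ is norm compact and so has separable closed span. Let $e$ be the projection onto $\mathbb C\xi$, and let $P=P_{\mu\otimes1}$ be the projection associated with the representation $\mu\otimes1$ on $H_\mu\otimes\ell^2$. Put $z=P(e\otimes x^{1/2})$. Since $e\mu_ge=\langle\xi,\mu_g\xi\rangle e$,
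$$z^*z=(e\otimes x^{1/2})\,P\,(e\otimes x^{1/2})=e\otimes x_\xi .$$
As $0\le P\le1$, this gives $0\le x_\xi\le x$. It also gives $[x_\xi]=[zz^*]$, and $zz^*$ lies in the corner of $P$.

*Step 2: we have $x_\xi\sim x$ for some $\xi$.*

Choose neighbourhoods $V_n$ of $1$ such that $\|F(g)-x\|\le1/n$ for $g\in V_nV_n^{-1}$. Choose continuous functions $\xi_n\ge0$ of integral $1$ supported in $V_n$, and regard them as vectors in the left regular representation $\lambda$. The function
$$g\longmapsto\langle\xi_n,\lambda_g\xi_n\rangle=\int\xi_n(h)\,\xi_n(g^{-1}h)\,dh$$
is nonnegative, has integral $1$, and vanishes outside $V_nV_n^{-1}$. Hence $\|x_{\xi_n}-x\|\le1/n$.

Put $c_n=2^{-n}\|\xi_n\|_2^{-1}$ and $\xi=(c_n\xi_n)_n\in\bigoplus_nL^2G$. Then $x_\xi=\sum_nc_n^2x_{\xi_n}$. By Step 1 and (C1),
$$x_{\xi_n}\precsim x_\xi\precsim x\qquad\text{for all }n.$$
Since $x_{\xi_n}\to x$, we conclude that $x\sim x_\xi$. ∎

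**Proof of (a).** We have $j_{\mu\oplus\nu}(a\oplus b)=j_\mu(a)\oplus j_\nu(b)$. For positive $a\in D_\mu$ and $b\in D_\nu$, Lemma 1 applied to $\mu\oplus\nu$, together with (C2) and (C3), therefore gives
$$a\precsim_Gb\iff[j_\mu(a)]\le[j_\nu(b)].$$
So $J$ is a well-defined additive order embedding with $J(0)=0$. It is surjective by Lemmas 1 and 2. The axioms for objects and morphisms of $\mathbf{Cu}$ involve only the ordered monoid structure. Hence $\mathrm{Cu}^G(A)$ belongs to $\mathbf{Cu}$, and $J$ is an isomorphism there.

Let $\varphi\colon A\to A'$ be an equivariant \*-homomorphism. Both $(\mathrm{id}\otimes\hat\varphi)(j_\mu(a))$ and $j_\mu((\mathrm{id}\otimes\varphi)(a))$ are the function $g\mapsto(\mathrm{id}\otimes\varphi)(a)\mu_g$. This proves naturality. ∎

## 4. The semimodule structure

We prove (b) and (c) by showing that both actions are given by the same maps $T_\nu$ on $\mathrm{Cu}(B)$.

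**The maps $T_\nu$.** For finite-dimensional $\nu$, the covariant pair $a\mapsto1\otimes a$, $g\mapsto\nu_g\otimes u_g$ integrates to the \*-homomorphism $\delta_\nu$ of the theorem. Let
$$T_\nu=\mathrm{Cu}(\delta_\nu)\colon\mathrm{Cu}(B)\to\mathrm{Cu}(B).$$
This $\mathbf{Cu}$-morphism depends only on $[\nu]$. Since $\delta_{\nu\oplus\nu'}=\delta_\nu\oplus\delta_{\nu'}$, it is additive in $[\nu]$, and hence increasing in $[\nu]$.

Every representation is a direct sum of finite-dimensional irreducible ones, and order and suprema in $\mathrm{Cu}(G)$ are computed multiplicity by multiplicity. Consequently:

**(R)** If $\rho$ is finite-dimensional and $[\rho]\le\sup_nr_n$ for an increasing sequence $(r_n)$ in $\mathrm{Cu}(G)$, then $[\rho]\le r_n$ for all large $n$.

For arbitrary $\nu$ we may therefore define
$$T_\nu y=\sup\{T_\rho y:[\rho]\le[\nu],\ \dim\rho<\infty\}=\sup_N\,T_{\nu_1\oplus\dots\oplus\nu_N}\,y. \tag{4}$$
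Here $\nu=\bigoplus_n\nu_n$ is any decomposition into finite-dimensional, possibly zero, summands. The second supremum exists because the sequence is increasing, and it equals the first by (R).

**The action (1) corresponds to $T_\nu$.** Let $a\in D_\mu$ be positive. For finite-dimensional $\nu$,
$$j_{\nu\otimes\mu}(1\otimes a)(g)=\nu_g\otimes a\mu_g=\nu_g\otimes j_\mu(a)(g).$$
Up to exchanging the first two tensor factors, this function is $(\mathrm{id}\otimes\delta_\nu)(j_\mu(a))$. Thus
$$J[1_{H_\nu}\otimes a]_G=T_\nu J[a]_G. \tag{5}$$

Now let $\nu$ be arbitrary. The eigenspaces of $s_\nu$ decompose $\nu$ into finite-dimensional subrepresentations $\nu_n$, and
$$s_\nu\otimes a=\bigoplus_n t_n\,(1_{H_{\nu_n}}\otimes a),$$
where $t_n>0$, and $t_n\to0$ if there are infinitely many summands. The map $j_{\nu\otimes\mu}$ respects this block decomposition. So (C3), (5) and (4) give
$$J[s_\nu\otimes a]_G=\sup_N\sum_{n\le N}T_{\nu_n}J[a]_G=T_\nu J[a]_G. \tag{6}$$
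The right side depends only on $[\nu]$ and $[a]_G$. Since $J$ is injective, (1) is well defined.

**The action (2)–(3) is $T_\nu$.** For any $\nu$, put $\Theta(f)(g)=f(g)\nu^+_g$ for $f\in C(G,\mathcal K_{\nu^+}\otimes A)$. This is an $L^1$-isometric \*-isomorphism from the convolution algebra of $\operatorname{Ad}\nu^+\otimes\alpha$ onto that of $\mathrm{id}\otimes\alpha$. It therefore extends to the usual isomorphism
$$\Theta\colon(\mathcal K_{\nu^+}\otimes A)\rtimes G\longrightarrow(\mathcal K_{\nu^+}\otimes A)\rtimes_{\mathrm{id}\otimes\alpha}G=\mathcal K_{\nu^+}\otimes B .$$

Since $q\nu_g^+=q$, we have $\Theta\circ\hat\iota_q=0\oplus\mathrm{id}_B$. By (C3), $\mathrm{Cu}(\hat\iota_q)$ is invertible, with inverse $\mathrm{Cu}(\Theta)$. If $\nu$ is finite-dimensional, then $p\nu^+_g=\nu_g\oplus0$ gives $\Theta\circ\hat\iota_p=\delta_\nu\oplus0$. Hence
$$\mathrm{Cu}(\hat\iota_q)^{-1}\,\mathrm{Cu}(\hat\iota_p)=T_\nu .$$

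So (2) and (3) are well defined and, by (4), give $[\nu]\cdot y=T_\nu y$ for every $\nu$. By (6), $J$ intertwines the two actions. This also proves (c), since $\delta_\chi=\hat\alpha_\chi$ for a character $\chi$.

**The axioms of $\mathbf{Cu}^G$.** Each axiom may be checked on either side of $J$.

The semimodule identities hold for (1). Indeed, $\otimes$ is associative and unital and distributes over $\oplus$, and the elements $s_\nu\oplus s_{\nu'}$ and $s_\nu\otimes s_{\nu'}$ are again invariant and strictly positive.

We check the order axioms in $\mathrm{Cu}(B)$. Monotonicity is clear from (4).

Suppose that $r_n$ increases to $r$ in $\mathrm{Cu}(G)$ and that $y_n$ increases to $y$. For finite-dimensional $\rho$ with $[\rho]\le r$, property (R) gives
$$T_\rho y=\sup_nT_\rho y_n\le\sup_n r_n\cdot y_n .$$
By (4) and monotonicity, $r\cdot y=\sup_nr_n\cdot y_n$.

Finally, suppose that $[\rho]\ll r$ and $y\ll y'$. Since $r$ is the supremum of an increasing sequence of finite-dimensional classes, $\rho$ is finite-dimensional. So $T_\rho$ preserves $\ll$, and
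$$[\rho]\cdot y\ll[\rho]\cdot y'\le r\cdot y'.$$
This completes the proof of the theorem. ∎

## 5. Comparison with the original isomorphism

The following observation is not needed for the theorem. It shows that $J$ is the same map as the one constructed in [GS].

**Proposition.** *The maps $J$ form the only natural family of maps $\mathrm{Cu}^G(A)\to\mathrm{Cu}(A\rtimes G)$ that sends $[a]_G$, for each positive $a\in A^G$, to the class of the constant function $a$.*

*Proof.* Taking $\mu$ trivial shows that $J$ has this property. Let $\sigma$ be another such family, and let $a\in D_\mu$ be positive. Put $A'=\mathcal K_{\mu^+}\otimes A$ and $a'=a\oplus0\in(A')^G$, and consider $\iota_q\colon A\to A'$.

The partial isometry
$$w\colon H_{\mu^+}\to H_\mu\otimes H_{\mu^+},\qquad w(\xi,t)=\xi\otimes(0,1),$$
is equivariant. So $z=(w\otimes1)(a')^{1/2}$ is an invariant element of $\mathcal K(\mathbb C,H_\mu)\otimes A'$. It satisfies $z^*z=a'$ and $zz^*=(\mathrm{id}\otimes\iota_q)(a)$. Hence $\mathrm{Cu}^G(\iota_q)[a]_G=[a']_G$ in $\mathrm{Cu}^G(A')$, and naturality gives
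$$\mathrm{Cu}(\hat\iota_q)\,\sigma[a]_G=\sigma[a']_G=J[a']_G=\mathrm{Cu}(\hat\iota_q)\,J[a]_G .$$
We showed in Section 4 that $\mathrm{Cu}(\hat\iota_q)$ is invertible, so $\sigma=J$. ∎

The isomorphism of [GS, Theorem 5.3] has this property by [GS, Proposition 7.3], and therefore equals $J$.
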